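# The Jensen–Shannon Divergence as the Mass of a Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner, Virk and Wagner bound the squared Fisher information metric from both sides by multiples of the Jensen–Shannon divergence. We give a short geometric proof of their theorem. In each coordinate, one quantity is the area of a square, and the other is a quarter of the mass of the same square under a fixed density. One inequality holds because the density is at most 1, the other because the square loses mass when it slides toward the origin. We also correct the upper constant for the standard simplex: the stated value $\sqrt2\pi/\ln 2$ is too small, and the best possible value is $\pi^2/(2\ln 2)$.

## 1 Introduction

To analyze a collection of histograms with topological methods, one first has to choose a distance between them. Two candidates from information theory are the *Fisher information metric* and the square root of the *Jensen–Shannon divergence*, which is also a metric [3]. The main theorem of Edelsbrunner, Virk and Wagner [2, Theorem 6] says that the choice matters little. In the positive orthant, the two are related by

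$$4\,\mathrm{JS}(x,y)\ \le\ d_E^2(x,y)\ \le\ \tfrac{4}{\ln 2}\,\mathrm{JS}(x,y),$$

and a similar pair of inequalities is given for the standard simplex. Consequently, the two distances produce similar persistence diagrams.

The proof in [2] studies the ratio of the two quantities as a function of one variable. It finds one limit with two applications of l'Hôpital's rule, differentiates the ratio, differentiates the resulting numerator twice more, and factors a cubic. We replace this analysis by one elementary integral and a translation. Our contributions are as follows.

- In Section 3, we write the Jensen–Shannon divergence as a sum of masses of squares and read off both inequalities, with their tight constants.
- In the same section, we show that the upper bound stated in [2] for the simplex is false, and we prove it with the best possible constant.
- In Section 4, we update the resulting interleaving distance for persistence modules.

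**Prior work.** Writing $H^2=\frac14 d_E^2$ for the squared Hellinger distance, the displayed inequalities read $\ln 2\cdot H^2\le \mathrm{JS}\le H^2$. In this form they appear in Sason and Verdú [8] and in Ding, Daskalakis and Feizi [1, Appendix B.2]. Like [2], both bound a ratio of two functions of one variable.

The half $\mathrm{JS}\le H^2$ has a short proof by comparing second derivatives; see Taneja [9]. The ratio of these derivatives is $2\sqrt t/(1+t)$, which is our density in other coordinates. Its infimum is $0$, so a pointwise comparison cannot give the other half. That half is equivalent to Lin's bound $h(p)\le 2\ln 2\sqrt{p(1-p)}$ on the binary entropy [6], which was sharpened by Topsøe [10]. It also follows from the convexity of $h(p)$ as a function of $2\sqrt{p(1-p)}$, noted by Wootters [11], but this convexity needs its own sign analysis of a second derivative.

Writing a second difference as a double integral is a classical device, and integral formulas for the Jensen–Shannon divergence have been used to embed it in Hilbert space [4, 7]. To our knowledge, the new step is the translation of the square. It makes the harder half as short as the easier one, with no normalization and no sign analysis.

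**Overview.** Section 2 introduces the distances. Section 3 proves the theorem, using none of the results cited above. Section 4 applies it to persistent homology, and Section 5 closes the paper. Appendix A treats the Burg entropy. All statements and constants quoted from [2] refer to its arXiv version of March 2019.

## 2 Distances in Information Space

This section fixes the notation, which follows [2], and recalls why Fisher distances are lengths of chords and arcs.

**Divergence and metric.** Let $\mathbb R_+^n$ be the set of points with $n$ positive coordinates, and let $\Delta\subseteq\mathbb R_+^n$ be the *standard simplex*, in which the coordinates add up to $1$. The *Jensen–Shannon divergence* of $x,y\in\mathbb R_+^n$ is

$$\mathrm{JS}(x,y)=\tfrac12\sum_{i=1}^n\Big[x_i\ln\frac{2x_i}{x_i+y_i}+y_i\ln\frac{2y_i}{x_i+y_i}\Big].\tag{1}$$

Half the Hessian of the negative Shannon entropy, $E(x)=\sum_i[x_i\ln x_i-x_i]$, assigns to a smooth path $\gamma\colon[0,1]\to\mathbb R_+^n$ the length

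$$\mathrm{Length}(\gamma)=\int_0^1\sqrt{\sum\nolimits_{i=1}^n\frac{\dot\gamma_i(t)^2}{2\gamma_i(t)}}\;dt .$$

The *Fisher information metric*, $d_E(x,y)$, is the infimum length of a path from $x$ to $y$. Allowing only paths in $\Delta$, we get $d_{E|\Delta}(x,y)$.

**Chords and arcs.** The following description is classical, and [2] credits it to Antonelli. We include the proof to keep the paper self-contained.

**Lemma 1 (Chord and Arc).** *For $x,y\in\mathbb R_+^n$, we have*

$$d_E^2(x,y)=\sum\nolimits_{i=1}^n\big(\sqrt{2x_i}-\sqrt{2y_i}\big)^2.\tag{2}$$

*For $x,y\in\Delta$, define $0\le\theta<\frac\pi4$ by $\cos2\theta=\sum_i\sqrt{x_iy_i}$. Then $d_E(x,y)=\sqrt8\sin\theta$ and $d_{E|\Delta}(x,y)=\sqrt8\,\theta$, and therefore*

$$d_E^2(x,y)\ \le\ d_{E|\Delta}^2(x,y)\ \le\ \tfrac{\pi^2}{8}\,d_E^2(x,y).\tag{3}$$

*Proof.* The map $\varphi(x)=(\sqrt{2x_1},\dots,\sqrt{2x_n})$ is a diffeomorphism of the orthant. By the chain rule, $\mathrm{Length}(\gamma)$ is the Euclidean length of $\varphi\circ\gamma$. Since the orthant is convex, this gives (2).

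The image of $\Delta$ is the positive part of the sphere with radius $\sqrt2$ about the origin. The vectors $\varphi(x)$ and $\varphi(y)$ enclose the angle $2\theta$, and the shorter great-circle arc between them stays in the orthant. The chord has length $\sqrt8\sin\theta$, and the arc has length $\sqrt8\,\theta$. Finally, the concavity of the sine on $[0,\frac\pi4]$ gives $\frac{\sqrt8}{\pi}\theta\le\sin\theta\le\theta$, which is (3). ∎

## 3 Mass and Area

Each term in (2) is the area of a square whose diagonal lies on the main diagonal of the plane. We now find a density for which the mass of this square is four times the corresponding term in (1).

**The density.** For points $(p,q)\ne(0,0)$ with non-negative coordinates, define

$$\rho(p,q)=\frac{2pq}{p^2+q^2}=1-\frac{(p-q)^2}{p^2+q^2}.\tag{4}$$

For $0\le u<v$, let $M(u,v)$ be the *mass* of the square $[u,v]^2$, by which we mean the integral of $\rho$ over the square.

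**Lemma 2 (Mass of a Square).** *With the convention $0\ln0=0$, we have*

$$M(u,v)=u^2\ln\frac{2u^2}{u^2+v^2}+v^2\ln\frac{2v^2}{u^2+v^2}.\tag{5}$$

*In particular, $M(0,w)=w^2\ln2$.*

*Proof.* Set $e(t)=t\ln t-t$, so that $e'(t)=\ln t$. Integrating first over $q$ and then over $p$, we get

$$M(u,v)=\int_u^v\big[p\ln(p^2+v^2)-p\ln(p^2+u^2)\big]\,dp=\tfrac12e(2u^2)+\tfrac12e(2v^2)-e(u^2+v^2).$$

The linear terms cancel, and the logarithmic terms give (5). ∎

**Sliding the square.** Moving a point in the direction $(1,1)$ keeps the numerator of the last fraction in (4) fixed and increases the denominator. This observation proves the theorem.

**Theorem 3 (Jensen–Shannon Divergence vs. Fisher Information).** *We have*

$$4\,\mathrm{JS}(x,y)\ \le\ d_E^2(x,y)\ \le\ \tfrac{4}{\ln2}\,\mathrm{JS}(x,y)\qquad\text{for all }x,y\in\mathbb R_+^n,\tag{6}$$

$$4\,\mathrm{JS}(x,y)\ \le\ d_{E|\Delta}^2(x,y)\ \le\ \tfrac{\pi^2}{2\ln2}\,\mathrm{JS}(x,y)\qquad\text{for all }x,y\in\Delta.\tag{7}$$

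*The constants are best possible, in (6) for every $n\ge1$ and in (7) for every $n\ge2$.*

*Proof.* Coordinates with $x_i=y_i$ contribute nothing to (1) or (2). For any other coordinate, let $u<v$ be the numbers $\sqrt{2x_i}$ and $\sqrt{2y_i}$, and set $w=v-u$. This coordinate contributes $w^2$ to $d_E^2(x,y)$, by (2), and $M(u,v)$ to $4\,\mathrm{JS}(x,y)$, by (5). For all $p,q>0$, equation (4) gives

$$\rho(p,q)\ \le\ \rho(p+u,\,q+u)\ \le\ 1 .$$

Integrating over $0<p,q\le w$, we get

$$w^2\ln2\ =\ M(0,w)\ \le\ M(u,v)\ \le\ w^2 .$$

The sum over all coordinates is (6), and combining (6) with (3) gives (7).

It remains to check that the constants are tight. Fix $y$ and let $x\neq y$ approach it, within $\Delta$ in the case of (7). Each square shrinks to a point of the diagonal other than the origin, where $\rho$ is continuous and equal to $1$. Hence $d_E^2/\mathrm{JS}\to4$. In $\Delta$, we also have $d_{E|\Delta}/d_E=\theta/\sin\theta\to1$. This settles the lower constants.

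Next let $x$ and $y$ approach two different vertices of $\Delta$. Then $\mathrm{JS}\to\ln2$ and $\theta\to\frac\pi4$, so $d_E^2\to4$ and $d_{E|\Delta}^2\to\frac{\pi^2}{2}$. This settles the upper constants for $n\ge2$. For $n=1$, take $y=1$ and $x\to0$, which gives $\mathrm{JS}\to\frac12\ln2$ and $d_E^2\to2$. ∎

**Remark 1:** In [2], the upper constant in (7) is stated as $\sqrt2\pi/\ln2=6.409\ldots$ instead of $\pi^2/(2\ln2)=7.119\ldots$. The argument there applies the ratio of arc to chord, $\pi/\sqrt8$, to squared distances without squaring it. The smaller constant fails already for

$$x=(0.999,\,0.001),\qquad y=(0.001,\,0.999).$$

Indeed, $\cos2\theta<0.07<\cos1.5$, so $d_{E|\Delta}^2(x,y)=2(2\theta)^2>4.5$. On the other hand, every logarithm in (1) is at most $\ln2$, so $\mathrm{JS}(x,y)\le\ln2$ and $\frac{\sqrt2\pi}{\ln2}\mathrm{JS}(x,y)\le\sqrt2\pi<4.45$. The other three inequalities of Theorem 3 are exactly those of [2].

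**Remark 2:** The monotonicity established in [2] is also visible in the square. The average density, $M(u,v)/(v-u)^2$, depends only on $v/u$, because $\rho$ is invariant under scaling. Sliding the square away from the origin increases this average and decreases $v/u$. In one dimension, $\mathrm{JS}/d_E^2$ is therefore a decreasing function of $v/u>1$.

## 4 Consequence for Persistent Homology

In [2], the inequalities serve to compare two filtrations of the same data. We restate this application with the corrected constant.

**Interleaving.** Let $\jmath=\sqrt{\mathrm{JS}}$, and let $\imath$ be half the Fisher information metric of the ambient space, which is $\mathbb R_+^n$ or $\Delta$. For a finite set $X$ in this space, let $K^{\jmath}_r$ and $K^{\imath}_r$ be the *Vietoris–Rips complexes*, which consist of the non-empty subsets of $X$ with diameter at most $2r$ under $\jmath$ and $\imath$. We index their persistence modules by $\ln r$.

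**Corollary 4 (Approximation).** *The two persistence modules are $(\ln C)$-interleaved, where*

- *$C^2=1/\ln2$ and $\ln C=0.183\ldots$ in $\mathbb R_+^n$;*
- *$C^2=\pi^2/(8\ln2)$ and $\ln C=0.288\ldots$ in $\Delta$.*

*Proof.* Theorem 3 says that $\jmath\le\imath\le C\jmath$. Hence $K^{\imath}_r\subseteq K^{\jmath}_r\subseteq K^{\imath}_{Cr}$ for all $r>0$. The maps induced on homology by these inclusions give the interleaving. ∎

**Remark 3:** The second value replaces $0.235\ldots$ in [2]. Neither of our values can be lowered. For $X=\{x,y\}$, the two points merge at indices that differ by $\ln(\imath(x,y)/\jmath(x,y))$, and by Theorem 3 this difference gets arbitrarily close to $\ln C$.

## 5 Discussion

The two constants in (6) describe the two extreme positions of a square that slides along the diagonal. Its average density is $\ln2$ when it touches the origin, and it increases toward $1$ as the square moves away. The additional factor $\pi^2/8$ in (7) compares a quarter circle with its chord. We end with a question.

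- Kazemi and Jog [5] compare skewed Jensen–Shannon divergences with Hellinger distances between mixtures. Can their inequality also be obtained by moving a region under a fixed density?

## References

[1] M. Ding, C. Daskalakis and S. Feizi. GANs with conditional independence graphs: on subadditivity of probability divergences. arXiv:2003.00652, 2020.

[2] H. Edelsbrunner, Ž. Virk and H. Wagner. Topological data analysis in information space. arXiv:1903.08510, 2019. Journal version in *J. Comput. Geom.* 11(2) (2020), 162–182.

[3] D. M. Endres and J. E. Schindelin. A new metric for probability distributions. *IEEE Trans. Inform. Theory* 49 (2003), 1858–1860.

[4] B. Fuglede and F. Topsøe. Jensen–Shannon divergence and Hilbert space embedding. In *Proc. IEEE Internat. Sympos. Inform. Theory*, 2004.

[5] H. Kazemi and V. Jog. Tight information complexity of the coin problem in the broadcast model. arXiv:2608.02776, 2026.

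[6] J. Lin. Divergence measures based on the Shannon entropy. *IEEE Trans. Inform. Theory* 37 (1991), 145–151.

[7] Z. Lin. Mathematical foundations of statistical distances and divergences. arXiv:2612.09398, 2026, Section 5.4.3.

[8] I. Sason and S. Verdú. $f$-divergence inequalities. arXiv:1508.00335, 2015.

[9] I. J. Taneja. Inequalities among symmetric divergence measures and their refinement. arXiv:math/0501303, 2005.

[10] F. Topsøe. Bounds for entropy and divergence for distributions over a two-element set. *J. Inequal. Pure Appl. Math.* 2(2) (2001), Article 25.

[11] W. K. Wootters. Entanglement of formation of an arbitrary state of two qubits. *Phys. Rev. Lett.* 80 (1998), 2245–2248.

## A Squares for the Burg Entropy

Appendix C of [2] proves a one-sided counterpart of (6) for the Burg entropy, $G(x)=\sum_i[1-\ln x_i]$, again by analyzing a ratio. Integrating over a square shortens this proof as well. The counterparts of (1) and (2) are the *Burbea–Rao divergence* and the squared *Burg information metric*,

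$$\mathrm{BR}_G(x,y)=\tfrac12\sum_{i=1}^n\ln\frac{(x_i+y_i)^2}{4x_iy_i},\qquad d_G^2(x,y)=\tfrac12\sum_{i=1}^n(\ln x_i-\ln y_i)^2 .$$

The second formula follows as in Lemma 1, with $\ln x_i/\sqrt2$ in place of $\sqrt{2x_i}$.

**Theorem 5 (Burbea–Rao Divergence vs. Burg Information).** *We have $4\,\mathrm{BR}_G(x,y)\le d_G^2(x,y)$ for all $x,y\in\mathbb R_+^n$, and the ratio $d_G^2/\mathrm{BR}_G$ is unbounded.*

*Proof.* For a coordinate with values $a\le b$, the inequality $(s+t)^2\ge4st$ gives

$$2\ln\frac{(a+b)^2}{4ab}=\int_a^b\!\!\int_a^b\frac{2\,ds\,dt}{(s+t)^2}\ \le\ \int_a^b\!\!\int_a^b\frac{ds\,dt}{2st}=\tfrac12(\ln b-\ln a)^2 .$$

Summing over the coordinates proves the first claim. For the second, let $x$ and $y$ differ in a single coordinate, with $a=1$ and $b\to\infty$. The left side is then at most $2\ln b$, while the right side is $\frac12(\ln b)^2$. ∎
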